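\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\T}{^{\top}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\title{Rational Under-learning with Many Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm that sets a price and several advertising budgets chooses the regressors of its own demand regression. Does it learn the coefficients if it behaves optimally and discounts the future? For one regressor, Kaji, Kandori and Yamamoto showed that it does not, at parameters that satisfy several regularity conditions. We prove this for any number of regressors chosen from a polytope, and we need only one of the conditions: the mean outcome must matter at the margin. At almost every such parameter, every optimal policy leads to incorrect slopes with probability one. If the best action is interior, the loss per period also stays bounded away from zero. The remaining condition cannot be dropped. With a pure targeting objective and any discount factor below one, optimal policies can learn completely with probability arbitrarily close to one.
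\par\medskip
\noindent\textbf{Keywords:} Bayesian learning, incomplete learning, optimal experimentation, multiple regression.
\end{abstract}

\section{Introduction}
A retailer adjusts its price together with its promotions. An advertiser divides a budget among channels. A central bank uses more than one instrument. Each has to estimate several slopes from a single series of outcomes, and the only variation in the regressors is the variation it chooses. Is that enough to reveal the slopes?

It has long been known that it need not be. \citet{R74} shows that a seller may settle on the wrong one of two prices, and \citet{BL00} study the same failure in discounted bandits. \citet{EK88} and \citet{KN89} show that optimal beliefs converge, possibly to an incorrect limit. \citet{LR82} prove that iterated least squares can be inconsistent. \citet{LM12} obtain incomplete learning with positive probability for vector actions and finitely many parameters.

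The closest work is the pair of papers by \citet{KKYa,KKYb}, which reach a probability-one conclusion in a Gaussian regression with a scalar action. The first treats smooth decision rules. The second treats optimal policies. Its global theorem says that learning is incorrect at almost every regular parameter. For an interior optimum, regularity means that the optimum is unique, that the second-order condition is strict, and that the mean outcome has nonzero marginal value. For a boundary optimum it means uniqueness and a strictly binding constraint.

We improve this theorem in three ways. First, the action may have any finite dimension. Second, uniqueness, curvature and the boundary condition are no longer assumed, because they hold at almost every parameter at which the outcome has marginal value. Theorem~\ref{thm:main} combines these two points. It implies that learning is incorrect with probability one for every payoff in their smoothness class that is strictly increasing in the outcome, concave or not. Third, we show that the error is costly. The decision maker's actions almost surely stay away from an interior optimum (Corollary~\ref{cor:loss}). The one remaining condition is needed, since pure targeting permits complete learning (Theorem~\ref{thm:target}).

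The main difficulty is the dimension. The scalar argument rests on a mechanism found by \citet{KKYa}: the gap between the current action and past actions is multiplied each period by a random factor, and the product shrinks. With several actions the factor is a matrix. Its eigenvalues can differ by arbitrarily large factors, and its eigenvectors turn as information arrives. We therefore follow only the directions about which the decision maker is most uncertain. We show that experimentation in those directions dies out with probability bounded below, whatever happens in the others.

We keep the plan of \citet{KKYb}, which is to approximate optimal actions by a smooth map with a quadratic error and then to trap the beliefs. Our map is explicit and comes from a first-order condition, whereas theirs solves an auxiliary Bellman problem. No result of either paper is used in our proofs. The ideas that we borrow are identified where they appear.

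Section~\ref{sec:model} sets up the model. Section~\ref{sec:tools} states the approximation and trapping theorems, and Section~\ref{sec:main} derives the main results. Section~\ref{sec:app} applies them, and Section~\ref{sec:target} treats targeting. The proofs are in the Appendix.

\section{Model}\label{sec:model}
Let \(k\ge1\), and let \(X\subset\R^k\) be compact and convex with nonempty interior. At each date \(t=0,1,\dots\) the decision maker picks \(x_t\in X\) and then sees
\[
y_{t+1}=\alpha+\beta\cdot x_t+\varepsilon_{t+1}=\theta\cdot\phi(x_t)+\varepsilon_{t+1},
\qquad \theta=(\alpha,\beta),\quad\phi(x)=(1,x).
\]
The shocks are independent standard normal variables, independent of \(\theta\). The prior is \(\mu=N(m_0,\Sigma_0)\) with \(\Sigma_0\) positive definite. A \emph{policy} chooses \(x_t\) as a Borel function of past outcomes and of independent random seeds. Let \(\cF_t\) be generated by the outcomes and seeds available when \(x_t\) is chosen, and write \(\E_t\) and \(\Pp_t\) for conditioning on \(\cF_t\). Under \(\Pp\) the parameter is drawn from \(\mu\), and under \(\Pp_\theta\) it is fixed. We write \(P\) for the constant \((k+1)\times k\) Jacobian of \(\phi\), so that \(P\T\theta=\beta\).

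\subsection{Posterior beliefs}
Given \(\cF_t\), the parameter has law \(N(m_t,\Sigma_t)\), with \(m_t=(a_t,b_t)\). Put \(\sigma_t=\|\Sigma_t\|\), the operator norm, and
\[
\rho_t=\frac{\phi(x_t)\T\Sigma_t\phi(x_t)}{1+\phi(x_t)\T\Sigma_t\phi(x_t)},
\qquad w_t=\sqrt{1-\rho_t}\,\Sigma_t\phi(x_t).
\]
We call \(w_t\) the \emph{gain}. The standardized prediction error \(Z_{t+1}=\sqrt{1-\rho_t}\,(y_{t+1}-m_t\cdot\phi(x_t))\) is standard normal and independent of \(\cF_t\). Bayes' rule gives \(\Sigma_{t+1}^{-1}=\Sigma_t^{-1}+\phi(x_t)\phi(x_t)\T\) and
\begin{equation}\label{eq:update}
m_{t+1}=m_t+w_tZ_{t+1},\qquad \Sigma_{t+1}=\Sigma_t-w_tw_t\T,\qquad \det\Sigma_{t+1}=(1-\rho_t)\det\Sigma_t.
\end{equation}
Hence, with \(C\) depending only on \(X\),
\begin{equation}\label{eq:basic}
|w_t|^2\le\sigma_t\rho_t,\qquad \rho_t\le C|w_t|,\qquad |w_t|\le C\sigma_t,\qquad\sum_{s\ge t}|w_s|^2\le(k+1)\sigma_t.
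\end{equation}
The next lemma is standard; compare \citet{RS84}.

\begin{lemma}\label{lem:limit}
Almost surely \((m_t,\Sigma_t)\to(m_\infty,\Sigma_\infty)\), and \(\theta\) has law \(N(m_\infty,\Sigma_\infty)\) given \(\cF_\infty\). Every cluster point \(x\) of the actions satisfies \(\Sigma_\infty\phi(x)=0\). On \(\{\Sigma_\infty\ne0\}\), the conditional law of \(\beta\) has no atoms.
\end{lemma}

Learning is \emph{complete} if \(\Sigma_\infty=0\). By the lemma, its complement agrees up to a null set with the event of \emph{incorrect learning},
\[
\cW=\{\Sigma_\infty\ne0,\ b_\infty\ne\beta\}.
\]

\subsection{Payoffs and optimal policies}
The payoff in a period is \(U(x,y)\). We maintain the assumption of \citet{KKYb}, stated for vector actions.

\begin{assumption}\label{ass}
\(U\) is Borel in \(y\) and four times continuously differentiable in \(x\), up to the boundary of \(X\). Its \(x\)-derivatives of orders zero to four are bounded by \(Ce^{C|y|}\).
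\end{assumption}

With \(Z\) standard normal, let
\[
G(x,\eta)=\E\, U(x,\eta+Z),\qquad g(x,\theta)=G(x,\theta\cdot\phi(x)),\qquad g^*(\theta)=\max_{x\in X}g(x,\theta).
\]
Let \(\bar g(x,m,\Sigma)\) be the expectation of \(g(x,\theta)\) under \(N(m,\Sigma)\), and put \(g_t=\bar g(\cdot,m_t,\Sigma_t)\). The symbol \(\nabla\) always refers to \(x\).

Fix \(\delta\in[0,1)\), and put \(\kappa=\delta/(1-\delta)\). For \(\delta>0\), a policy is \emph{optimal} if it maximizes \(\E\sum_t\delta^tU(x_t,y_{t+1})\). For \(\delta=0\), it is optimal if \(x_t\) maximizes \(g_t\) almost surely at each date. Optimal policies may be randomized and history dependent.

\subsection{Outcome relevance and examples}
A \emph{best action} for \(\theta\) is a maximizer of \(g(\cdot,\theta)\). The parameter is \emph{outcome relevant} if \(G_\eta(x,\theta\cdot\phi(x))\ne0\) at some best action \(x\). Let \(\Theta^*\) be the set of such parameters, and let \(\Theta^*_{\rm int}\) consist of those among them that have a best action in \(\inte X\).

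Two further classes appear in the proofs. A parameter is \emph{regular} if it is outcome relevant and has a unique best action, which is interior and at which \(\nabla^2g\) is negative definite. The set \(\Theta^B\) consists of the parameters with a unique best action at which \(\nabla g\ne0\). That action lies on the boundary of \(X\).

\begin{example}[Advertising channels]
The vector \(x\) lists spending on \(k\) channels, \(y\) is revenue, and \(U=y-c(x)\) for a smooth cost \(c\) of any shape.
\end{example}
\begin{example}[Price and promotion]
The price \(x_1\) exceeds the unit cost \(c_0\) throughout \(X\), the other coordinates measure promotion, and \(U=(x_1-c_0)y-c(x)\).
\end{example}
\begin{example}[Several policy instruments]
Inflation is \(y\), and \(U=-(y-y^*)^2-x\T\Omega x\) with \(\Omega\) positive definite.
\end{example}

\section{Smooth approximation and trapping}\label{sec:tools}
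Fix a regular parameter \(\theta^\circ\). Replacing \((y,\theta)\) by \((-y,-\theta)\) if necessary, assume that \(G_\eta>0\) at its best action. For \((m,\Sigma)\) near \((\theta^\circ,0)\), the function \(\bar g(\cdot,m,\Sigma)\) has a unique maximizer \(f(m,\Sigma)\), the myopic action. Evaluate at \(f\) the quantities
\[
Q=-\nabla^2\bar g,\qquad \gamma=\partial_a\bar g>0,\qquad N=\partial_m\nabla\bar g,
\]
where \(a\) is the first coordinate of \(m\). Define
\[
S=\gamma^{1/2}Q^{-1/2},\quad L=\gamma^{-1/2}Q^{-1/2}N,\quad h=\Sigma\phi(f),\quad \xi=Lh,\quad B=L\Sigma L\T.
\]
A subscript \(t\) means evaluation at \((m_t,\Sigma_t)\). Since \(\partial_mf=SL\), these objects have a simple reading. To first order, and in units given by \(S\), the vector \(\xi\) is the revision of the myopic action per unit of prediction error, and \(B\) is the posterior covariance of the best action. Let
\[
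\Lambda(z)=\frac2{1+\sqrt{1-4\kappa z^2}},\qquad\text{so that}\qquad\Lambda(z)=1+\kappa z^2\Lambda(z)^2.
\]
The first theorem gives the experimentation motive in closed form. It is proved in Appendix~\ref{app:approx}.

\begin{theorem}[Smooth approximation]\label{thm:approx}
Let \(F=f+\kappa SB\Lambda(B)^2\xi\). There are \(r,\bar\sigma>0\) and \(C<\infty\) such that, for every prior and every optimal policy, almost surely
\[
|x_t-F_t|\le C|w_t|^2\qquad\text{whenever }|m_t-\theta^\circ|\le r\text{ and }\sigma_t\le\bar\sigma.
\]
\end{theorem}

It follows that, up to terms quadratic in the gain,
\[
\xi_{t+1}\approx\bigl[(1-\rho_t)I+B_t\Lambda(B_t)Z_{t+1}\bigr]\xi_t,
\]
while \(B_t\) falls by about \(\xi_t\xi_t\T\). Uncertainty is thus resolved only in directions in which \(\xi_t\) is active, and \(\xi_t\) moves multiplicatively. The second theorem shows that this repeatedly gives learning a chance to stop. It is proved in Appendix~\ref{app:trap}.

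\begin{theorem}[Trapping]\label{thm:trap}
There are \(R,\sigma_*,c_*>0\) with the following property. Call a date \(t\) \emph{quiet} if \(|m_t-\theta^\circ|\le r/2\), \(\sigma_t\le\sigma_*\) and \(|h_t|\le R\sigma_t^{3/2}\). For every prior and every optimal policy, almost surely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item on \(\{\Sigma_\infty=0,\ |\theta-\theta^\circ|<r/2\}\), infinitely many dates are quiet;
\item at every quiet date, \(\Pp_t(\Sigma_\infty\ne0)\ge c_*\).
\end{enumerate}
\end{theorem}

The constant \(c_*\) does not depend on the condition number of \(\Sigma_t\). To achieve this, we keep only the components of \(\xi_t\) whose eigenvalues are within five percent of the largest. On them the random matrix acts almost as a scalar, so a concave power of their norm tends to fall. The other components keep disturbing them by amounts of order \(|w_t|^2\). Because the power is concave, the bound on \(\sum|w_t|^2\) in \eqref{eq:basic} does not control these disturbances. We prove that \(\sum|w_t|^{19/10}\) is also small in expectation, and this suffices.

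\section{Implications for optimal policies}\label{sec:main}
\subsection{Failure of complete learning}
Theorem~\ref{thm:trap} concerns regular parameters. The following proposition shows that no further assumption is needed to reach them. The proofs for this section and the next two are in Appendix~\ref{app:main}.

\begin{proposition}\label{prop:generic}
Lebesgue-almost every parameter in \(\Theta^*\) is regular or belongs to \(\Theta^B\).
\end{proposition}

\begin{theorem}[Incorrect learning in every dimension]\label{thm:main}
Let \(X\) be a polytope. Fix a nondegenerate Gaussian prior \(\mu\), a discount factor \(\delta\in[0,1)\) and an optimal policy. Then
\[
\Pp(\cW,\ \theta\in\mathcal A)=\mu(\mathcal A)\qquad\text{for every Borel }\mathcal A\subseteq\Theta^*\cup\Theta^B,
\]
and \(\Pp_\theta(\cW)=1\) for Lebesgue-almost every \(\theta\in\Theta^*\cup\Theta^B\). If \(X\) is an arbitrary compact convex set with nonempty interior, the same holds with \(\Theta^*_{\rm int}\) in place of \(\Theta^*\cup\Theta^B\).
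\end{theorem}

For \(k=1\), the set \(\Theta^*\cup\Theta^B\) contains the regular set of \citet{KKYb}, so their global theorem is a special case.

\subsection{Permanent payoff loss}
With several instruments, an unlearned direction might seem harmless, because it might be one that does not affect the decision. At interior optima this almost never happens.

\begin{corollary}\label{cor:loss}
For every nondegenerate Gaussian prior, every \(\delta\in[0,1)\) and every optimal policy, almost surely on \(\{\theta\in\Theta^*_{\rm int}\}\),
\[
\liminf_{t\to\infty}\,\bigl[g^*(\theta)-g(x_t,\theta)\bigr]>0.
\]
\end{corollary}

Cumulative regret therefore grows linearly along almost every such path.

\section{Applications}\label{sec:app}
Outcome relevance can often be read off the payoff without solving for the best action.

\begin{proposition}\label{prop:payoffs}
The complement of \(\Theta^*\) is Lebesgue-null in each of these cases:
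\begin{enumerate}[label=\textup{(\alph*)}]
\item \(U(x,\cdot)\) is strictly increasing for every \(x\);
\item \(U(x,y)=u(y)-c(x)\), where \(c\) is strictly convex and \(\bar u(\eta)=\E\, u(\eta+Z)\) is not constant.
\end{enumerate}
\end{proposition}

Case (a) covers the advertising and pricing examples, and case (b) covers the policy example. In all three, if \(X\) is a polytope, every optimal policy gives \(\Pp(\cW)=1\) under every nondegenerate Gaussian prior.

\section{Pure targeting}\label{sec:target}
Setting \(\Omega=0\) in the policy example reverses the conclusion. \citet{KKYa} note that decision rules that hold the predicted outcome at a target can learn completely, and \citet{LR81} prove consistency of slope estimates in related stochastic approximation schemes. We show that optimal policies behave in this way at every discount factor.

\begin{theorem}[Complete learning under targeting]\label{thm:target}
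Let \(k=1\), \(U(x,y)=-(y-y^*)^2\) and \(\delta\in[0,1)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every prior and every optimal policy, almost surely one of the following holds: learning is complete, \(x_t\) converges to an endpoint of \(X\), or \(b_\infty=0\).
\item Let \(\theta^\circ=(\alpha^\circ,\beta^\circ)\) satisfy \(\beta^\circ\ne0\) and \((y^*-\alpha^\circ)/\beta^\circ\in\inte X\). As \((m_0,\Sigma_0)\to(\theta^\circ,0)\), the probability of complete learning tends to one, uniformly over optimal policies.
\end{enumerate}
\end{theorem}

The parameters in (ii) form an open set. Each has a unique interior best action with strict curvature, and only outcome relevance fails. So that condition cannot be removed from Theorem~\ref{thm:main}. An incorrect slope does not move the action of a decision maker who cares only about the target. Her action keeps responding to the average of past shocks, which is of order \(t^{-1/2}\) and is not square summable.

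\section{Conclusion}\label{sec:conclusion}
Incomplete learning under discounting does not depend on having a single instrument, or on concavity of the payoff. It requires only that the outcome have marginal value at the best action, and at interior optima it leads to a lasting loss.

Some questions remain. We do not treat best actions on a curved part of the boundary of \(X\), or payoffs that are less smooth than Assumption~\ref{ass} requires. We prove that \(\Sigma_\infty\ne0\), but for \(k\ge2\) we do not determine its rank. Nor do we extend the local persistence theorem of \citet{KKYb}.

\appendix
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Optimality conditions}\label{app:foc}
Constants \(C,c>0\) may change from line to line. They may depend on \(U\), \(X\), \(\delta\), \(\theta^\circ\) and an upper bound for \(\sigma_t\), but not on the date or the policy.

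The function \(\bar g\) is the integral of \(U(x,y)\) against the normal density with mean \(m\cdot\phi(x)\) and variance \(1+\phi(x)\T\Sigma\phi(x)\). This formula also defines it for all small symmetric \(\Sigma\). By dominated convergence, \(G\), \(g\) and \(\bar g\) have continuous mixed derivatives of order up to four in \(x\) and of every order in their other arguments. These derivatives grow at most exponentially in \(\eta\), \(\theta\) and \(m\).

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
The means form an \(L^2\)-bounded martingale, and the covariances decrease. Martingale convergence of the conditional characteristic functions identifies the limit law. Since \(w_t\to0\), we have \(\Sigma_\infty\phi(x)=0\) at every cluster point. If \(P\T\Sigma_\infty P=0\), only the top left entry of \(\Sigma_\infty\) can be nonzero, and \(\Sigma_\infty\phi(x)=0\) makes it zero as well. So on \(\{\Sigma_\infty\ne0\}\) the vector \(\beta\) has a nonzero conditional covariance.
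\end{proof}

Part (i) of the next lemma is a bound used by \citet{KKYb}. The deviation in part (ii) is the one that they use to compare two experiments at a boundary optimum. We differentiate it.

\begin{lemma}\label{lem:foc}
Under an optimal policy, almost surely for every \(t\):
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\max g_t-g_t(x_t)\le\kappa\,(\E_tg^*(\theta)-\max g_t)\);
\item \((\nabla g_t(x_t)+\cI_t)\cdot(x-x_t)\le0\) for all \(x\in X\), where
\[
\cI_t=\sum_{s\ge1}\delta^s\,\E_t\bigl[(g(x_{t+s},\theta)-g(x_t,\theta))\,\varepsilon_{t+1}(\beta-b_t)\bigr].
\]
\end{enumerate}
Moreover,
\begin{equation}\label{eq:I}
|\cI_t|\le Ce^{C|m_t|}\sigma_t^{1/2}\sum_{s\ge1}\delta^s\bigl(\E_t|x_{t+s}-x_t|^2\bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The case \(\delta=0\) is immediate, so let \(\delta>0\). It is enough to treat each \(x\) in a countable dense subset of \(X\). Switching to \(x\) forever on an event in \(\cF_t\) cannot raise the payoff. Hence \((1+\kappa)g_t(x)\le g_t(x_t)+\kappa\E_tg^*(\theta)\), which gives (i).

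For (ii), take \(\mathcal E\in\cF_t\) on which \(m_t\) is bounded. Put \(u=(x-x_t)\mathbf 1_{\mathcal E}\) and \(\zeta=(\beta-b_t)\cdot u\). For \(\lambda\in[0,1]\), play \(x_t+\lambda u\) at date \(t\). Afterwards follow the original policy as if the outcome had been \(y_{t+1}-\lambda b_t\cdot u\). This substitute equals \(\theta\cdot\phi(x_t)+\varepsilon_{t+1}+\lambda\zeta\). The later actions therefore have the law that they would have under the original policy if \(\varepsilon_{t+1}\) had mean \(\lambda\zeta\). The payoff changes by
\[
\delta^t\,\E\Bigl[g_t(x_t+\lambda u)-g_t(x_t)+\sum_{s\ge1}\delta^sg(x_{t+s},\theta)\bigl(e^{\lambda\zeta\varepsilon_{t+1}-\lambda^2\zeta^2/2}-1\bigr)\Bigr]\le0.
\]
We may differentiate at \(\lambda=0\) by dominated convergence, because \(|\zeta|\le C(1+|\theta|)\) and \((\theta,\varepsilon_{t+1})\) is Gaussian. Since \(\varepsilon_{t+1}\) is centered and independent of \((\theta,\cF_t)\), subtracting \(g(x_t,\theta)\) from each term of the series does not change the derivative. This gives (ii). Finally, \(g(\cdot,\theta)\) has Lipschitz constant \(Ce^{C|\theta|}\), and the Cauchy--Schwarz inequality gives \eqref{eq:I}.
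\end{proof}

The right side of (i) tends to zero as \((m_t,\Sigma_t)\to(\theta^\circ,0)\). So if \(\theta^\circ\) has a unique best action, optimal actions are uniformly close to it at beliefs near \((\theta^\circ,0)\). We refer to this as \emph{localization}.

\section{Proof of the approximation theorem}\label{app:approx}
Choose a closed ball \(\mathcal B\subset\inte X\) around the best action for \(\theta^\circ\). Choose \(r>0\) and \(\bar\sigma\in(0,1]\) so that the following hold for \(|m-\theta^\circ|\le4r\) and \(\|\Sigma\|\le\bar\sigma\). The function \(\bar g\) is uniformly strongly concave on \(\mathcal B\), the myopic action lies in \(\inte\mathcal B\), \(\gamma\ge c\), and optimal actions at such beliefs lie in \(\mathcal B\). We shall lower \(\bar\sigma\) finitely many times, which does not increase the constants.

By the implicit function theorem, \(f\) is \(C^3\), and \(S\) and \(L\) are \(C^2\). Differentiating \(\partial_m\bar g=(\partial_a\bar g)\phi(x)\T\) in \(x\) shows that, for a bounded vector function \(\ell\),
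\begin{equation}\label{eq:L}
L=SP\T+\ell\,\phi(f)\T,\qquad\text{and hence}\qquad L\Sigma PS=B-\xi\ell\T.
\end{equation}
In particular, the square matrix that stacks \(L\) and \(\phi(f)\T\) has a bounded inverse.

Extend \(f,S,L,\ell\) to all \(m\) by composing them with a smooth map, with bounded derivatives, that sends \(\R^{k+1}\) into the ball of radius \(4r\) around \(\theta^\circ\) and fixes the ball of radius \(3r\). Define \(h,\xi,B,F\) from the extensions. Then \(f\), \(L\) and \(F\) are bounded, with bounded first and second derivatives.

We write \(O(a)\) for a quantity known at the current date and bounded by \(Ca\). We write \(O_Z(a)\) for a quantity bounded by \(Ca\) times a fixed power of \(1+|Z|\), where \(Z\) is the next prediction error. For \(\Xi\in\{f,L,F\}\), Taylor's theorem and \eqref{eq:update} give
\begin{equation}\label{eq:taylor}
\Xi_{t+1}=\Xi_t+(\partial_m\Xi)_t\,w_tZ_{t+1}+O_Z(|w_t|^2).
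\end{equation}
Put
\[
e_t=x_t-f_t,\qquad\tilde e_t=x_t-F_t,\qquad d_t=(|m_t-\theta^\circ|-r)_+,\qquad\omega_t=|w_t|+d_t.
\]
Adding the distance \(d_t\), a device taken from \citet{KKYb}, makes the bounds below trivial far from \(\theta^\circ\). Fix \(\nu\in(\sqrt\delta,1)\). Consider a date with \(\sigma_t\le\bar\sigma\), relabel it \(0\), and let \(\E\) and \(\|\cdot\|_p\) denote expectation and the \(L^p\) norm conditional on \(\cF_0\).

\emph{Step 1: a linear bound.} Let \(T_s=\sum_{i<s}\|w_i\|_4\). By \eqref{eq:update} and \eqref{eq:basic}, \(\|m_s-m_0\|_4\le CT_s\) and \(\|\Sigma_s-\Sigma_0\|_4\le C\bar\sigma T_s\). Hence \(\|f_s-f_0\|_4\le CT_s\) and \(\|d_s\|_4\le d_0+CT_s\).

If \(|m_s-\theta^\circ|\le2r\), strong concavity and Lemma~\ref{lem:foc}(ii) give \(|e_s|\le C|\nabla g_s(x_s)|=C|\cI_s|\). Otherwise \(|e_s|\le Cd_s\). So \eqref{eq:I} gives
\[
\|e_s\|_4\le C\bar\sigma^{1/2}\sum_{j\ge1}\delta^j\bigl(\|e_{s+j}\|_4+\|e_s\|_4+T_{s+j}\bigr)+C(d_0+T_s).
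\]
The identity \(\Sigma_s\phi(x_s)=\Sigma_0\phi(x_0)+\Sigma_sP(x_s-x_0)+(\Sigma_s-\Sigma_0)\phi(x_0)\) gives
\[
\|w_s\|_4\le C|w_0|+C\bar\sigma\bigl(\|e_s\|_4+|e_0|+T_s\bigr).
\]
Let \(\mathsf E=\sum_s\nu^s\|e_s\|_4\) and \(\mathsf W=\sum_s\nu^s\|w_s\|_4\), both finite. Multiply the two inequalities by \(\nu^s\) and sum. Since \(\delta<\nu\),
\[
\mathsf E\le C\bar\sigma^{1/2}\mathsf E+C\mathsf W+Cd_0,\qquad\mathsf W\le C|w_0|+C\bar\sigma(\mathsf E+\mathsf W).
\]
For small \(\bar\sigma\), this gives \(\mathsf E+\mathsf W\le C\omega_0\). Therefore
\begin{equation}\label{eq:crude}
\begin{gathered}
|e_0|+\sum_s\nu^s\|\omega_s\|_4\le C\omega_0,\\
T_s+\|x_s-x_0\|_4+\|m_s-m_0\|_4+\|\Sigma_s-\Sigma_0\|_4\le C\nu^{-s}\omega_0.
\end{gathered}
\end{equation}

\emph{Step 2: expansion of the first-order condition.} Suppose that \(|m_0-\theta^\circ|\le2r\). Functions of the belief without a subscript are evaluated at date \(0\). We have \(h=\Sigma_0\phi(x_0)-\Sigma_0Pe_0=O(\omega_0)\) and \(w_0=h+\Sigma_0Pe_0+O(\omega_0^2)\). By \eqref{eq:L} and the equation for \(\Lambda\),
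\begin{equation}\label{eq:Lw}
Lw_0=\xi+BS^{-1}e_0+O(\omega_0^2)=\Lambda(B)\xi+BS^{-1}\tilde e_0+O(\omega_0^2).
\end{equation}
In the derivative of \(F\), every term in which \(S\), \(B\) or \(L\) is differentiated carries the factor \(h\). So
\begin{equation}\label{eq:dF}
\partial_mF=SL+\kappa SB\Lambda(B)^2L\Sigma_0PSL+O(\omega_0)=S\Lambda(B)L+O(\omega_0).
\end{equation}

Put \(\Delta_s=x_s-x_0\). In the \(s\)th expectation in \(\cI_0\), replace \(g(x_s,\theta)-g(x_0,\theta)\) by \(\nabla g(x_0,\theta)\T\Delta_s\). The error is \(O(\|\Delta_s\|_4^2)=O(\nu^{-2s}\omega_0^2)\). Next substitute \(\varepsilon_1=(1-\rho_0)^{-1/2}Z_1-(\theta-m_0)\cdot\phi(x_0)\) and condition on \(\cF_s\). The expectation becomes
\[
\E\bigl[\bigl((1-\rho_0)^{-1/2}Z_1\,\Gamma_1(m_s,\Sigma_s)-\Gamma_2(m_s,\Sigma_s)\bigr)\Delta_s\bigr].
\]
Here \(\Gamma_1(m,\Sigma)\) and \(\Gamma_2(m,\Sigma)\) are the expectations under \(N(m,\Sigma)\) of
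\[
(\beta-b_0)\nabla g(x_0,\theta)\T\qquad\text{and}\qquad\bigl((\theta-m_0)\cdot\phi(x_0)\bigr)(\beta-b_0)\nabla g(x_0,\theta)\T.
\]
Their derivatives in \(m\) and \(\Sigma\) are expectations of first and second derivatives of the integrands, so they are bounded by \(Ce^{C|m|}\). By Jensen's inequality, every moment of \(e^{C|m_s|}\) is bounded uniformly in \(s\). H\"older's inequality and \eqref{eq:crude} thus allow us to replace \((m_s,\Sigma_s)\) by \((m_0,\Sigma_0)\), with another error \(O(\nu^{-2s}\omega_0^2)\). Gaussian integration by parts gives
\[
\Gamma_1(m_0,\Sigma_0)=P\T\Sigma_0N\T+O(\omega_0),\qquad\Gamma_2(m_0,\Sigma_0)=O(|\Sigma_0\phi(x_0)|)=O(\omega_0).
\]
Also \(\rho_0=O(\omega_0)\) and \(\cI_0=-\nabla g_0(x_0)=Qe_0+O(\omega_0^2)\). Since \(\delta<\nu^2\), we obtain
\[
Qe_0=P\T\Sigma_0N\T\sum_{s\ge1}\delta^s\E[\Delta_sZ_1]+O(\omega_0^2).
\]
Now \(Q^{-1}=S^2/\gamma\) and \(N=\gamma S^{-1}L\). With \eqref{eq:L}, this gives
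\[
S^{-1}e_0=BS^{-1}\sum_{s\ge1}\delta^s\E[\Delta_sZ_1]+O(\omega_0^2).
\]
Write \(\Delta_s=F_s-F_0+\tilde e_s-\tilde e_0\). By \eqref{eq:taylor}, \eqref{eq:crude} and \eqref{eq:dF},
\[
\E[\Delta_sZ_1]=S\Lambda(B)Lw_0+\E[\tilde e_sZ_1]+O(\nu^{-2s}\omega_0^2).
\]
Insert \eqref{eq:Lw} and \(S^{-1}e_0=\kappa B\Lambda(B)^2\xi+S^{-1}\tilde e_0\). The terms in \(\xi\) cancel. Since \(\|B\|\le C\bar\sigma\), what remains implies
\begin{equation}\label{eq:rec}
|\tilde e_0|\le C\bar\sigma\sum_{s\ge0}\delta^s\|\tilde e_s\|_2+C\omega_0^2.
\end{equation}
This also holds if \(|m_0-\theta^\circ|>2r\), because then \(\omega_0\ge r\) and \(\tilde e_0\) is bounded.

\emph{Step 3: conclusion.} Apply \eqref{eq:rec} at each date \(s\), take \(L^2\) norms, multiply by \(\nu^{2s}\) and sum. For small \(\bar\sigma\), the first term on the right is absorbed into the left side. By \eqref{eq:crude},
\[
|\tilde e_0|\le\sum_s\nu^{2s}\|\tilde e_s\|_2\le C\sum_s\nu^{2s}\|\omega_s\|_4^2\le C\omega_0^2.
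\]
When \(|m_0-\theta^\circ|\le r\), we have \(\omega_0=|w_0|\). \qed

\section{Proof of the trapping theorem}\label{app:trap}
Call a date \emph{local} if \(|m_t-\theta^\circ|\le r\) and \(\sigma_t\le\bar\sigma\). We often omit the subscript \(t\), and we write \(Z\) for \(Z_{t+1}\). At a local date, \eqref{eq:crude}, \eqref{eq:Lw} and Theorem~\ref{thm:approx} give, for small \(\bar\sigma\),
\begin{equation}\label{eq:local}
|e|\le C|w|,\qquad \tfrac12|w|\le|h|\le2|w|,\qquad Lw=\Lambda(B)\xi+O(|w|^2),\qquad\rho\le\tfrac12.
\end{equation}
Note that \(w\ne0\), since \(\Sigma_t\) is positive definite.

\subsection{One-step dynamics}
\begin{lemma}
Put \(v=PSLw\). At a local date,
\begin{align}
h_{t+1}&=(1-\rho)h+\Sigma v\,Z+O_Z(\sigma_t|w|^2),\label{eq:h}\\
\xi_{t+1}&=(1-\rho)\xi+B\Lambda(B)\xi\,Z+O(|w|^2)Z+O_Z(\sigma_t|w|^2),\label{eq:xi}\\
B_{t+1}&=B-\xi\xi\T+O(\sigma_t|w|)Z+O_Z(\sigma_t|w|^2).\label{eq:B}
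\end{align}
\end{lemma}

\begin{proof}
We use \eqref{eq:basic} throughout. Since \(ww\T\phi(x_t)=\rho\Sigma\phi(x_t)=\rho(h+\Sigma Pe)\),
\[
\Sigma_{t+1}\phi(f_t)=(1-\rho)h-\rho\Sigma Pe+ww\T Pe=(1-\rho)h+O(\sigma_t|w|^2).
\]
By \eqref{eq:taylor}, \(\Sigma_{t+1}P(f_{t+1}-f_t)=\Sigma vZ+O_Z(\sigma_t|w|^2)\). Adding the two gives \eqref{eq:h}.

Next, \(L_{t+1}=L+O(|w|)Z+O_Z(|w|^2)\) and \(h_{t+1}=h+O_Z(\sigma_t|w|)\). By \eqref{eq:L} and \eqref{eq:local}, \(L\Sigma v=B\Lambda(B)\xi+O(|w|^2)\). Expanding \(L_{t+1}h_{t+1}\) gives \eqref{eq:xi}. Finally, \(L_{t+1}w=\xi+O_Z(\sigma_t|w|)\), and expanding \(L_{t+1}(\Sigma-ww\T)L_{t+1}\T\) gives \eqref{eq:B}.
\end{proof}

\subsection{Quiet dates recur}
\begin{proof}[Proof of Theorem~\ref{thm:trap}\textup{(i)}]
At a local date, \eqref{eq:h} gives \(\E_t|h_{t+1}|^2\le((1-\rho)^2+C\sigma_t^2)|h|^2\). Suppose also that \(|h|>R\sigma_t^{3/2}\). Then \(R^2\sigma_t^3\le4|w|^2\le4\sigma_t\rho\), so \(\sigma_t^2\le4\rho/R^2\). Fix \(R\) so large that this implies
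\[
\E_t|h_{t+1}|^2\le(1-\rho)^{7/4}|h|^2.
\]
For each \(n\), let \(\tau_n\) be the first date \(t\ge n\) that is not local or has \(|h_t|\le R\sigma_t^{3/2}\). By \eqref{eq:update}, the process \(|h_t|^2/(\det\Sigma_t)^{7/4}\), started at \(n\) and stopped at \(\tau_n\), is a nonnegative supermartingale. It is therefore almost surely bounded. On \(\{\tau_n=\infty\}\) there is a finite random \(K\) such that
\[
R^2\sigma_t^3<|h_t|^2\le K\sigma_t^{7(k+1)/4}\qquad(t\ge n).
\]
Since \(7(k+1)/4>3\), this prevents \(\sigma_t\to0\). On the event in (i), \(m_t\to\theta\) and \(\sigma_t\to0\). There every \(\tau_n\) is finite, and it is a quiet date once \(n\) is large. This holds for any choice of \(\sigma_*>0\).
\end{proof}

\subsection{Summability of the gains}
\begin{lemma}\label{lem:sum}
Let \(T\) be a local date, and let \(\tau\) be a stopping time such that all dates in \([T,\tau)\) are local. Then
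\[
\E_T\sum_{T\le t<\tau}|w_t|^{19/10}\le C\sigma_T^{1/2}.
\]
\end{lemma}

\begin{proof}
Put \(\mathsf a=w\T\Sigma^{-1/2}w\) and \(\mathsf b=|w|^{-1/2}|\Sigma v|^2\). Concavity of \(\Sigma\mapsto\tr\Sigma^{1/2}\) gives \(\tr\Sigma_{t+1}^{1/2}\le\tr\Sigma_t^{1/2}-\mathsf a_t/2\). Hence \(\sum_{t\ge T}\mathsf a_t\le C\sigma_T^{1/2}\).

The Hessian of \(u\mapsto|u|^{3/2}\) is at least \(\frac34|u|^{-1/2}I\). So
\[
|u+u'|^{3/2}\ge|u|^{3/2}+\tfrac32|u|^{-1/2}u\cdot u'+\tfrac38|u'|^2(|u|+|u'|)^{-1/2}.
\]
Take \(u=(1-\rho)h\) and \(u'=\Sigma vZ\). With \eqref{eq:h} and \(\rho\le C|w|\), we get
\[
\E_t|h_{t+1}|^{3/2}\ge|h_t|^{3/2}+c\,\mathsf b_t-C|w_t|^2.
\]
At all dates after \(T\), \(|h_t|\le C\sigma_T\). Summing and using \eqref{eq:basic} gives \(\E_T\sum_{T\le t<\tau}\mathsf b_t\le C\sigma_T\).

By \eqref{eq:L}, \(v\cdot w=|Lw|^2-(\ell\cdot Lw)(\phi(f)\cdot w)\). Since the matrix that stacks \(L\) and \(\phi(f)\T\) has a bounded inverse,
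\[
|w|^2\le C|v\cdot w|+C(\phi(f)\cdot w)^2.
\]
For any vector \(u\), the Cauchy--Schwarz and H\"older inequalities in an eigenbasis of \(\Sigma\) give
\[
|u\cdot w|\le|\Sigma^{1/4}u|\,\mathsf a^{1/2}\le|\Sigma u|^{1/4}|u|^{3/4}\mathsf a^{1/2}.
\]
Applying this to \(v\) and to \(\phi(f)\) yields
\[
|w|^2\le C\mathsf a^{1/2}\mathsf b^{1/8}|w|^{13/16}+C\mathsf a|w|^{1/2}.
\]
One of the two terms is at least \(|w|^2/2\). In either case \(|w|^{19/10}\le C\mathsf a^{4/5}\mathsf b^{1/5}+C\mathsf a\). H\"older's inequality bounds the expected sum by \(C\sigma_T^{3/5}+C\sigma_T^{1/2}\).
\end{proof}

\subsection{The most uncertain directions}
We use the following standard fact \citep[see][Chapter~V]{B97}. If \(\chi:\R\to\R\) is smooth, then \(M\mapsto\chi(M)\) is smooth on symmetric matrices. In an orthonormal eigenbasis of \(M\) with eigenvalues \(\mu_i\), its derivative multiplies the \((i,j)\) entry of the increment by the divided difference \(\chi[\mu_i,\mu_j]\). Also, \(\tr\chi(M)\) has gradient \(\chi'(M)\).

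\begin{proof}[Proof of Theorem~\ref{thm:trap}\textup{(ii)}]
Let \(T\) be quiet, and put \(\sigma=\sigma_T\) and \(\lambda=\|B_T\|\). We take \(\sigma_*\) as small as needed. All \(o(1)\) terms tend to zero uniformly as \(\sigma\to0\).

\emph{Step 1: normalization.} The bounded inverse noted after \eqref{eq:L} gives
\[
\sigma\le C(\tr B_T+\phi(f_T)\cdot h_T)\le C\lambda+CR\sigma^{3/2}.
\]
Thus \(c\sigma\le\lambda\le C\sigma\). Let \(\tau\) be the first date after \(T\) with \(|m_t-m_T|>\sigma^{1/4}\). Doob's inequality and \eqref{eq:basic} give \(\Pp_T(\tau<\infty)\le(k+1)\sigma^{1/2}\). The dates in \([T,\tau)\) are local. At these dates \(B_t\le L_t\Sigma_TL_t\T\) and \(\|L_t-L_T\|\le C\sigma^{1/4}\). Hence the eigenvalues of \(\hat B_t=B_t/\lambda\) are at most \(21/20\).

Fix a smooth nondecreasing \(\chi\) that equals \(0\) on \((-\infty,19/20]\) and \(1\) on \([1,\infty)\). With \(p=19/20\), define
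\[
z_t=\lambda^{-3/2}\chi(\hat B_t)\xi_t,\qquad q_t=\lambda^{-5/2}|h_t|^2,\qquad Y_t=(z_t,q_t),\qquad H_t=|Y_t|^p.
\]
Because \(T\) is quiet, \(H_T\le\bar H\) for a constant \(\bar H\). The coordinate \(q_t>0\) ensures that the errors below are small relative to \(|Y_t|\) even when \(z_t=0\).

\emph{Step 2: the motion of \(Y_t\).} Let \(T\le t<\tau\), and recall that \(|w|\le C\lambda\). By \eqref{eq:B},
\begin{equation}\label{eq:Bhat}
\hat B_{t+1}=\hat B-\lambda^{-1}\xi\xi\T+O(|w|)Z+O_Z(|w|^2).
\end{equation}
The increment is \(O_Z(|w|)\), and both matrices lie in a fixed bounded set. So
\[
\chi(\hat B_{t+1})=\chi(\hat B)-\lambda^{-1}D\chi(\hat B)[\xi\xi\T]+O(|w|)Z+O_Z(|w|^2).
\]
Multiply this by \eqref{eq:xi}, and take the squared norm of \eqref{eq:h}. Since \(\lambda^{-3/2}|w|^2\le4\lambda q\), we obtain
\begin{align*}
z_{t+1}&=(1-\rho)z+\zeta+\bigl(B\Lambda(B)z+O(\lambda q)\bigr)Z+O_Z(\lambda^2q),\\
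q_{t+1}&=(1-\rho)^2q+O(\lambda q)Z+O_Z(\lambda^2q),
\end{align*}
where \(\zeta=-\lambda^{-5/2}D\chi(\hat B)[\xi\xi\T]\xi=O(\lambda q)\). The term \(\zeta\) accounts for the change in the eigenvalues and eigenvectors, and it has a favorable sign. In an eigenbasis of \(\hat B\),
\[
z\cdot\zeta=-\lambda^{-4}\sum_{i,j}\chi(\mu_i)\,\chi[\mu_i,\mu_j]\,\xi_i^2\xi_j^2\le0,
\]
because \(\chi\) is nonnegative and nondecreasing.

Put \(Y'=((1-\rho)z+\zeta,(1-\rho)^2q)\), \(\hat Y=Y/|Y|\) and \(\psi=q/|Y|\in(0,1]\). Then
\[
|Y'|^2\le|Y|^2(1+C\lambda^2\psi^2),\qquad|Y'-Y|\le C\lambda|Y|.
\]
The vector \(z\) lies in the span of eigenvectors of \(\hat B\) with eigenvalues in \([19/20,21/20]\), and \(\Lambda(B)=I+O(\lambda^2)\). Therefore
\[
Y_{t+1}=Y'+\lambda|Y|\bigl(\hat Y+n+O(\psi)\bigr)Z+O_Z(\lambda^2\psi|Y|)
\]
for an \(\cF_t\)-measurable vector \(n\) with \(|n|\le1/10\).

\emph{Step 3: contraction.} Expand \(|\cdot|^p\) to second order at \(Y'\). For every increment \(u\), the remainder is at most \(C|Y'|^{p-3}|u|^3\). This follows from smoothness if \(|u|\le|Y'|/2\), and by bounding each term separately otherwise. Up to \(O(\psi+\lambda)\), the coefficient of \(\lambda HZ\) is \(p(1+\hat Y\cdot n)\), and the coefficient of \(\lambda^2HZ^2\) is
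\[
\frac p2\Bigl(|\hat Y+n|^2-(2-p)(1+\hat Y\cdot n)^2\Bigr)\le\frac p2\Bigl(\frac1{100}-\frac1{20}\cdot\frac{81}{100}\Bigr)<-\frac1{100}.
\]
Consequently \(H_{t+1}-H_t\le D_t\), where
\begin{equation}\label{eq:D}
D_t=\lambda H\Bigl(KZ-\frac{\lambda Z^2}{100}\Bigr)+O_Z\bigl(\lambda^2(\psi+\lambda)H\bigr),
\end{equation}
with \(K=O(1)\) and \(K^2\ge\frac12-C(\psi+\lambda)\).

\emph{Step 4: little further experimentation.} Let \(\Psi(s)=\int_0^s\chi^2\) and \(c_1=\Psi(1)/3>0\), and put \(W_t=\sum_{T\le s<t}\lambda^2|z_s|^2\). Let \(\tau'\) be the minimum of \(\tau\) and the first date at which \(H_t>\bar H+1\) or \(W_t>c_1\). Before \(\tau'\), we have \(|z|^2\le C_1H^2\) with \(C_1=(\bar H+1)^{2/p-2}\). Choose a constant \(A\ge1\) so large that \(A'=A^2/(4C_1)\) satisfies \(A'c_1\ge A(\bar H+1)\). Define
\[
J_t=\exp(-AH_t-A'W_t)\in(0,1].
\]
Apply \(e^{-s}\ge1-s+s^2/2-|s|^3/6\) to \(s=AD_t+A'\lambda^2|z_t|^2\). For \(t<\tau'\), \eqref{eq:D} and the bound \(H\le\bar H+1\) give
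\begin{align*}
\frac{\E_tJ_{t+1}}{J_t}&\ge1+\frac{A\lambda^2H}{100}+\frac{A^2\lambda^2H^2}4-A'\lambda^2|z|^2-C\lambda^2(\psi+\lambda)H\\
&\ge1-C\lambda^2q^p.
\end{align*}
Here \(C\) depends on \(A\). The second line uses \(\psi H\le q^p\), the choice of \(A'\), and the smallness of \(\lambda\). By Lemma~\ref{lem:sum},
\[
\E_T\sum_{T\le t<\tau}\lambda^2q_t^p\le C\lambda^{2-19/8}\sigma^{1/2}\le C\sigma^{1/8}.
\]
Hence \(\E_TJ_{t\wedge\tau'}\ge e^{-A\bar H}-o(1)\) for all \(t\ge T\). On \(\{\tau'<\tau\}\), we have \(J_{\tau'}\le e^{-A(\bar H+1)}\le\frac12e^{-A\bar H}\). Letting \(t\to\infty\) and recalling that \(\Pp_T(\tau<\infty)=o(1)\), we conclude that
\[
\Pp_T(\tau'=\infty)\ge\tfrac12e^{-A\bar H}-o(1).
\]

\emph{Step 5: uncertainty persists.} By \eqref{eq:Bhat}, for \(t<\tau\),
\[
\tr\Psi(\hat B_{t+1})=\tr\Psi(\hat B_t)-\lambda^2|z_t|^2+O(|w_t|)Z+O_Z(|w_t|^2).
\]
By \eqref{eq:basic} and the inequalities of Doob and Markov, the partial sums of the last two terms stay within \(c_1\) of zero with probability \(1-O(\sigma)\). Also \(\tr\Psi(\hat B_T)\ge3c_1\). So with probability at least \(\frac12e^{-A\bar H}-o(1)\), we have \(\tr\Psi(\hat B_t)\ge c_1\) for all \(t\ge T\). On that event \(\|B_t\|\ge19\lambda/20\) forever, so \(\Sigma_\infty\ne0\). Take \(c_*=\frac14e^{-A\bar H}\).
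\end{proof}

\section{Proofs for optimal policies}\label{app:main}
The correspondence of best actions has a closed graph and values in a compact set. Hence \(\Theta^*\) and \(\Theta^*_{\rm int}\) are countable unions of closed sets, the set of parameters with a unique best action is a countable intersection of open sets, and \(\Theta^B\) is Borel.

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
The function \(g^*\) is locally Lipschitz, so it is differentiable almost everywhere. Where it is differentiable, its gradient equals \(G_\eta(x,\theta\cdot\phi(x))\,\phi(x)\) for every best action \(x\). If \(\theta\in\Theta^*\), this vector is nonzero and determines \(x\). So the best action is unique almost everywhere on \(\Theta^*\).

On \(\{(x,\eta)\in X\times\R:G_\eta\ne0\}\), define the \(C^1\) map
\[
\Phi(x,\eta)=(\eta-\hat\beta\cdot x,\ \hat\beta),\qquad\hat\beta=-G_x/G_\eta.
\]
Since \(\nabla g=G_x+\beta G_\eta\), the conditions \(\nabla g(x,\theta)=0\) and \(G_\eta\ne0\) imply that \(\theta=\Phi(x,\theta\cdot\phi(x))\). The set \(\partial X\times\R\) is null and \(\Phi\) is locally Lipschitz, so its image is null. Thus almost every \(\theta\in\Theta^*\) with a best action on the boundary is in \(\Theta^B\).

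Now let the best action \(x\) be interior, and suppose that \(\nabla^2g(x,\theta)u=0\) for some \(u\ne0\). Along the curve \(s\mapsto(x+su,\theta\cdot\phi(x+su))\), we have \(\hat\beta=\beta-\nabla g(x+su,\theta)/G_\eta\), and the first coordinate of \(\Phi\) is \(\alpha+(\beta-\hat\beta)\cdot(x+su)\). Both have derivative zero at \(s=0\). So \(\theta\) is a critical value of \(\Phi\). By Sard's theorem, the critical values of a \(C^1\) map between open subsets of \(\R^{k+1}\) form a null set. Outside that set the Hessian is nonsingular, and hence negative definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Regular parameters.} Fix a regular \(\theta^\circ\). By L\'evy's zero--one law, \(\Pp_t(\Sigma_\infty\ne0)\to0\) almost surely on \(\{\Sigma_\infty=0\}\). Together with Theorem~\ref{thm:trap}, this shows that \(\{\Sigma_\infty=0,\ |\theta-\theta^\circ|<r/2\}\) is null. Countably many such balls cover the regular parameters.

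\emph{Boundary parameters.} Let \(X\) be a polytope, and consider a path with \(\Sigma_\infty=0\) and \(\theta\in\Theta^B\). By localization, \(x_t\) converges to the best action \(x^*\), and \(\cI_t\to0\) by \eqref{eq:I}. The vector \(\nabla g_t(x_t)+\cI_t\) lies in the normal cone of \(X\) at \(x_t\), by Lemma~\ref{lem:foc}(ii), and it converges to \(n=\nabla g(x^*,\theta)\ne0\). A polytope has finitely many normal cones, and they are closed. So for all large \(t\), the cone at \(x_t\) contains \(n\). This means that \(n\cdot x_t=M\), where \(M=\max_{x\in X}n\cdot x\). For \(u=(-M,n)\), it follows that \(u\cdot\phi(x_t)=0\) for all large \(t\). Then \(u\T\Sigma_t^{-1}u\) is bounded, contradicting \(\Sigma_t\to0\).

\emph{Conclusion.} The prior has a density. By Proposition~\ref{prop:generic}, complete learning therefore has probability zero on \(\{\theta\in\Theta^*\cup\Theta^B\}\). For general \(X\), almost every parameter in \(\Theta^*_{\rm int}\) is regular, so the first case suffices. Lemma~\ref{lem:limit} turns these statements into the claims about \(\cW\). The fixed-parameter claims follow from Fubini's theorem and the positivity of the prior density.
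\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loss}]
We may assume that \(\theta\) is regular, with best action \(x^*\), and that \(\Sigma_\infty\ne0\). Let \(X_\infty=\{x\in X:\Sigma_\infty\phi(x)=0\}\). Almost surely \(\theta-m_\infty\) lies in the range of \(\Sigma_\infty\). Hence \(\theta\cdot\phi(x)=m_\infty\cdot\phi(x)\) for all \(x\in X_\infty\).

If the lower limit is zero, \(x^*\) is a cluster point of the actions, so \(x^*\in X_\infty\). It is then the unique maximizer of \(g(\cdot,m_\infty)\) on \(X_\infty\), and so it is determined by \((m_\infty,\Sigma_\infty)\). The first-order condition gives \(\beta=-(G_x/G_\eta)(x^*,m_\infty\cdot\phi(x^*))\). Given \(\cF_\infty\), this confines \(\beta\) to at most one point. By Lemma~\ref{lem:limit}, that has conditional probability zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:payoffs}]
In case (a), \(G_\eta(x,\eta)=\E[Z\,U(x,\eta+Z)]>0\) everywhere. In case (b), suppose that \(G_\eta=0\) at a best action. The first-order condition then says that this action minimizes \(c\) on \(X\), so it is the unique minimizer \(\hat x\). Thus \(\bar u'(\theta\cdot\phi(\hat x))=0\). The function \(\bar u\) is real analytic and not constant, so \(\bar u'\) has countably many zeros. Hence \(\theta\) lies in a countable union of hyperplanes.
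\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
(i) Suppose that \(\Sigma_\infty\ne0\). There are unit vectors \(u_t\) with \(u_t\T\Sigma_t^{-1}u_t\le1/\|\Sigma_\infty\|\). The matrices \(\Sigma_t^{-1}\) increase, so any cluster point \(u\) of these vectors satisfies \(\sum_t(u\cdot\phi(x_t))^2<\infty\). Its second coordinate cannot be zero. Hence \(\sum_t(x_t-x_\infty)^2<\infty\) for some \(x_\infty\in X\). Let \(\mathcal E\) be the event that \(\Sigma_\infty\ne0\), \(x_\infty\in\inte X\) and \(b_\infty\ne0\). We show that \(\mathcal E\) is null.

Put \(\Delta_t=(x_{t+1}-x_t)^2\) and \(M_t=\sum_{j\ge0}\delta^j\E_t\Delta_{t+j}\). Both are bounded, and \(M_t=\E_t[\Delta_t+\delta M_{t+1}]\). For an integer \(K\), let \(\tau\) be the first date with \(\sum_{s<t}\Delta_s>K\). Summing the recursion gives
\[
(1-\delta)\,\E\sum_{t<\tau\wedge n}M_t\le K+C\qquad\text{for every }n.
\]
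Thus \(\sum_tM_t<\infty\) almost surely on \(\{\sum_t\Delta_t<\infty\}\), which contains \(\mathcal E\). By \eqref{eq:I}, \(|\cI_t|^2\le Ce^{C|m_t|}M_t\). On \(\mathcal E\) the actions are eventually interior, so Lemma~\ref{lem:foc}(ii) shows that
\[
\nabla g_t(x_t)=-2b_t\bigl(m_t\cdot\phi(x_t)-y^*\bigr)-2P\T\Sigma_t\phi(x_t)
\]
is square summable. The last term is square summable by \eqref{eq:basic}. Since \(b_\infty\ne0\), the sequence \(m_t\cdot\phi(x_\infty)-y^*\) is square summable as well.

The first coordinate of the normal equations reads
\[
\frac1t\sum_{s<t}(m_t-\theta)\cdot\phi(x_s)=\bar\varepsilon_t+O(1/t),\qquad\bar\varepsilon_t=\frac1t\sum_{s=1}^t\varepsilon_s,
\]
with a path-dependent constant. By Hardy's inequality, \(t^{-1}\sum_{s<t}|x_s-x_\infty|\) is square summable. So on \(\mathcal E\), the sequence \(\bar\varepsilon_t\) differs from the constant \(y^*-\theta\cdot\phi(x_\infty)\) by a square summable sequence. The strong law makes the constant zero. Hence \(\sum_t\bar\varepsilon_t^2<\infty\) almost surely on \(\mathcal E\).

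Suppose that \(\mathcal E'=\{\sum_t\bar\varepsilon_t^2\le K\}\) has positive probability for some \(K\). Since \(\sqrt t\,\bar\varepsilon_t\) is standard normal, \(\E[\bar\varepsilon_t^2\mathbf 1_{\mathcal E'}]\ge c/t\) for all \(t\). The sum over \(t\) then diverges, although it is at most \(K\). So \(\mathcal E\) is null.

(ii) By localization, there is a neighborhood of \((\theta^\circ,0)\) on which optimal actions lie in a compact subset of \(\inte X\) and the mean slope is bounded away from zero. For every \(r>0\), Doob's inequality gives \(\Pp(\sup_t|m_t-m_0|>r)\le\tr\Sigma_0/r^2\). Since \(\Sigma_t\le\Sigma_0\), the belief stays in that neighborhood forever with probability tending to one. On this event, (i) leaves only complete learning.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Bhatia(1997)]{B97} Bhatia, R. (1997). \emph{Matrix Analysis}. Springer.
\bibitem[Brezzi and Lai(2000)]{BL00} Brezzi, M. and T. L. Lai (2000). Incomplete learning from endogenous data in dynamic allocation. \emph{Econometrica} 68, 1511--1516.
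\bibitem[Easley and Kiefer(1988)]{EK88} Easley, D. and N. M. Kiefer (1988). Controlling a stochastic process with unknown parameters. \emph{Econometrica} 56, 1045--1064.
\bibitem[Kaji, Kandori and Yamamoto(2026a)]{KKYa} Kaji, T., M. Kandori and Y. Yamamoto (2026a). Persistent misperception with correctly specified models, Part I: General smooth policy. arXiv:2611.39026.
\bibitem[Kaji, Kandori and Yamamoto(2026b)]{KKYb} Kaji, T., M. Kandori and Y. Yamamoto (2026b). Persistent misperception with correctly specified models, Part II: Rational under-learning. arXiv:2611.39027.
\bibitem[Kiefer and Nyarko(1989)]{KN89} Kiefer, N. M. and Y. Nyarko (1989). Optimal control of an unknown linear process with learning. \emph{International Economic Review} 30, 571--586.
\bibitem[Lai and Robbins(1981)]{LR81} Lai, T. L. and H. Robbins (1981). Consistency and asymptotic efficiency of slope estimates in stochastic approximation schemes. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 56, 329--360.
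\bibitem[Lai and Robbins(1982)]{LR82} Lai, T. L. and H. Robbins (1982). Iterated least squares in multiperiod control. \emph{Advances in Applied Mathematics} 3, 50--73.
\bibitem[Loertscher and McLennan(2012)]{LM12} Loertscher, S. and A. McLennan (2012). Some people never learn, rationally. Working paper.
\bibitem[Rootz\'en and Sternby(1984)]{RS84} Rootz\'en, H. and J. Sternby (1984). Consistency in least squares estimation: A Bayesian approach. Preprint 1984 no.~1, Institute of Mathematical Statistics, University of Copenhagen.
\bibitem[Rothschild(1974)]{R74} Rothschild, M. (1974). A two-armed bandit theory of market pricing. \emph{Journal of Economic Theory} 9, 185--202.
\end{thebibliography}

\end{document}
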